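\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\hel}{\mathsf h}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\supp}{supp}

\title[Optimal constants and the limits of stability]{Optimal Constants and the Limits of Stability in the Completely Bounded Bohnenblust--Hille Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

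\begin{abstract}
N\'u\~nez-Alarc\'on, Pellegrino and Teixeira proved that a normalized $d$-linear form with small deficit $\varepsilon$ in the completely bounded Bohnenblust--Hille inequality is within $C_d\sqrt\varepsilon$ of a flat path and of a unitary chain. We show that both worst-case distances have order $\min\{1,\sqrt{d\varepsilon}\}$, uniformly over all degrees and all deficits. As $\varepsilon\to0$, the best constant for flat paths is exactly $\sqrt{d+1}$. The same is true for unitary chains if they may use additional coordinates. We then prove that there is no dimension-free stability with respect to the extremizers themselves. In every degree there are normalized forms whose deficit tends to zero while their distance from all real and complex extremizers tends to one, the largest possible value. They come from sign matrices that are nearly orthogonal in Frobenius norm and asymptotically uncorrelated with every Hadamard matrix.
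\end{abstract}
\maketitle

\section{Introduction}

In their study of Dirichlet series, Bohnenblust and Hille \cite{BH} bounded the $\ell_{2d/(d+1)}$ norm of the coefficients of a $d$-linear form on $\ell_\infty^n$ by a multiple of its supremum norm, independently of $n$. If the form is tested on operators, the best constant can be found exactly. Arunachalam, Dutt, Escudero Guti\'errez and Palazuelos \cite{ADGP} proved that
\begin{equation}\label{eq:BH}
 \|T\|_{\frac{2d}{d+1}}\le\|T\|_{\cb}.
\end{equation}
The completely bounded norm on the right governs quantum query algorithms \cite{ABP}. A version of \eqref{eq:BH} for nonhomogeneous block-multilinear polynomials appears in \cite{ESP}.

N\'u\~nez-Alarc\'on, Pellegrino and Teixeira \cite{NPT} identified the extremizers of \eqref{eq:BH} as the multiples of chains of Hadamard matrices. They also showed that a normalized form with deficit $\varepsilon\le\varepsilon_d$ is within $C_d\sqrt\varepsilon$ of two models, one with unimodular edges and one with unitary edges, and that the power of $\varepsilon$ cannot be improved. Their theorems leave two questions open. How does the estimate depend on the degree? Can the two models be replaced by a single true extremizer?

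We answer both. The stability is governed by the product $d\varepsilon$, with absolute constants and no smallness assumption. The optimal leading term for the unimodular model is $\sqrt{(d+1)\varepsilon}$. This is also the optimal leading term for the unitary model once the form is padded with zero coefficients.

The answer to the second question is negative at every rate and over both fields. We construct almost orthogonal sign matrices of order $M$ that have vanishing correlation with every matrix having bounded entries and operator norm $O(\sqrt M)$. They are therefore far from Hadamard matrices, and also from the flat orthogonal matrices and well-conditioned sign matrices studied in \cite{JM,DR,AJM}.

The positive results start from the Christensen--Sinclair factorization \cite{CS}, in place of the slice estimates and Blei's inequality used in \cite{NPT}. It gives an exact decomposition of the logarithmic deficit into relative entropies and angle terms. Each slot is then analyzed using only its own share of the deficit, which is why the errors can be summed without loss. From \cite{NPT} we borrow the selection of level sets through Hellinger distance, the use of anchors to separate edges, and the passage to polar factors. The counterexample applies a slightly defective switching operation throughout a large tensor power.

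Section~\ref{sec:main} states the results, and Sections~\ref{sec:prelim}--\ref{sec:edges} develop the estimates. The three theorems are proved in Sections~\ref{sec:A}--\ref{sec:C}. The matching lower bounds are in Section~\ref{sec:sharp}.

\section{Framework and main results}\label{sec:main}

Let $d\ge2$, $\mathbb K\in\{\mathbb R,\mathbb C\}$, $[n]=\{1,\ldots,n\}$ and $q=2d/(d+1)$. A $d$-linear form on $\mathbb K^n$ is regarded as its array of coefficients $(T(i))_{i\in[n]^d}$. Arrays of different sizes are compared after extension by zero. We write $\|T\|_q$ and $\|T\|_F$ for the $\ell_q$ and $\ell_2$ norms of an array, and
\[
 \|T\|_{\cb}=\sup\Bigl\|\sum_{i\in[n]^d}T(i)\,X^1_{i_1}\cdots X^d_{i_d}\Bigr\|,
\]
where the $X^s_j$ range over contractions on a Hilbert space over $\mathbb K$. Inner products are conjugate-linear in the first argument. The operator and trace norms of a matrix are $\|\cdot\|_{\op}$ and $\|\cdot\|_{S_1}$. Throughout, $C$ denotes an \emph{absolute} constant, which may change from line to line.

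We use the terminology of \cite{NPT}. A \emph{cube of side $m$} is a product $J=J_1\times\cdots\times J_d$ with all $|J_s|=m$. A \emph{normalized flat path} $P$ and a \emph{normalized unitary chain} $Q$ on $J$ vanish outside $J$ and are given on $J$ by
\begin{equation}\label{eq:models}
 P(i)=m^{-(d+1)/2}\prod_{r=1}^{d-1}H_r(i_r,i_{r+1}),
 \qquad
 Q(i)=\frac1m\prod_{r=1}^{d-1}U_r(i_r,i_{r+1}).
\end{equation}
Here the \emph{edges} $H_r$ have entries of modulus one in $\mathbb K$, and the edges $U_r$ are unitary over $\mathbb K$. One has $\|P\|_q=1$, and $\|Q\|_{\cb}=1$ by \cite[Section~3]{NPT}. By \cite[Theorem~A]{NPT}, the nonzero equality cases of \eqref{eq:BH}, called \emph{extremizers}, are exactly the nonzero multiples of flat paths whose edges are Hadamard, that is, satisfy $H_rH_r^*=mI$. If $\|T\|_{\cb}=1$, the \emph{deficit} of $T$ is $1-\|T\|_q$.

\begin{maintheorem}\label{thm:A}
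Let $d\ge2$, $n\ge1$ and $0\le\varepsilon\le1$. Suppose that $\|T\|_{\cb}=1$ and $\|T\|_q\ge1-\varepsilon$. Then there is a normalized flat path $P$ on a cube $J\subseteq[n]^d$ such that
\[
 \|T-P\|_q\le\sqrt{(d+1)\varepsilon}+C(d\varepsilon)^{\frac{d+1}{2d}},
 \qquad
 \sum_{i\notin J}|T(i)|^q\le Cd\varepsilon.
\]
In particular, $\|T-P\|_q\le C\sqrt{d\varepsilon}$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
The path in Theorem~\ref{thm:A} can be chosen together with a normalized unitary chain $Q$ on the same cube so that, in the notation \eqref{eq:models},
\begin{equation}\label{eq:B1}
 \|T-Q\|_q\le C\sqrt{d\varepsilon},
 \qquad
 \sum_{r=1}^{d-1}\frac{\|H_r-\sqrt m\,U_r\|_F^2}{m^2}\le Cd\varepsilon.
\end{equation}
There is also a normalized unitary chain $Q'$ on a cube in $[2n]^d$ with
\begin{equation}\label{eq:B2}
 \|T-Q'\|_q\le\sqrt{(d+1)\varepsilon}+Cd\,\varepsilon^{\frac{d+1}{2d+1}}.
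\end{equation}
\end{maintheorem}

These statements contain Theorems~B and~C of \cite{NPT}. At $\varepsilon=0$ they reprove that every extremizer has Hadamard edges. For fixed $d$, both remainder terms are $o(\sqrt\varepsilon)$. Proposition~\ref{prop:sharp} shows that the coefficient $\sqrt{d+1}$ is optimal in both theorems, and that the order $\min\{1,\sqrt{d\varepsilon}\}$ is optimal for all $d$ and $\varepsilon$. For unitary chains confined to $[n]^d$ we determine this order but not the leading constant.

\begin{maintheorem}\label{thm:C}
Let $k\ge2$ be a power of two and $M=(4k)^{k^4}$.
\begin{enumerate}
\item[(i)] There are a sign matrix $Z$ and a real orthogonal matrix $U$ of order $M$ such that $\|Z-\sqrt M\,U\|_F^2\le6M^2/k$ and, for every $G\in\mathbb C^{M\times M}$,
\begin{equation}\label{eq:uncorrelated}
 \frac1{M^2}\Bigl|\sum_{a,b}Z(a,b)G(a,b)\Bigr|
 \le\frac{11}{\sqrt k}\max\Bigl\{\max_{a,b}|G(a,b)|,\ \frac{\|G\|_{\op}}{\sqrt M}\Bigr\}.
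\end{equation}
\item[(ii)] For every $d\ge2$ there is a form $T$ with real coefficients indexed by $[M]^d$ such that
\[
 \|T\|_{\cb}=1,\qquad \|T\|_q\ge1-\frac3k,\qquad \|T-E\|_q\ge1-Ck^{-1/8}
\]
for every real or complex extremizer $E$, in any ambient dimension.
\end{enumerate}
\end{maintheorem}

Extremizers of arbitrarily small norm exist, so the distance from a normalized form to the set of extremizers never exceeds one. The limit in (ii) is thus as large as possible. We do not claim that the growth of $M$ is optimal.

\section{Preliminaries and entropy estimates}\label{sec:prelim}

Since $1/q-1/2=1/(2d)$, every array $R$ satisfies
\begin{equation}\label{eq:holder}
 \|R\|_q\le|\supp R|^{1/(2d)}\|R\|_F.
\end{equation}
A \emph{slice} is obtained by fixing one index. Replacing the $U_r$ in \eqref{eq:models} by contractions gives a \emph{normalized contraction chain}. Rows and columns of a contraction have norm at most one. Hence the slices of such a chain have Frobenius norm at most $1/m$, and its $\ell_q$ norm is at most one by \eqref{eq:holder}. The nonzero slices of both models in \eqref{eq:models} have Frobenius norm exactly $1/m$.

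\subsection{Probabilistic tools}
All probability spaces are finite. A \emph{subprobability} is a nonnegative function of total mass at most one. For two subprobabilities put $\hel(w,w')=1-\sum\sqrt{ww'}$. If the missing masses are placed at distinct new points, $2\hel$ becomes the squared Euclidean distance between the square roots. Thus
\begin{equation}\label{eq:hel}
 \|\sqrt w-\sqrt{w'}\|_2^2\le2\hel(w,w'),\qquad
 \hel(w,w'')\le2\hel(w,w')+2\hel(w',w''),
\end{equation}
with equality in the first relation for probabilities. If $p$ is a probability, the inequality $\log x\ge2(1-x^{-1/2})$ gives
\begin{equation}\label{eq:KL}
 D(p\|w):=\sum p\log(p/w)\ge2\hel(p,w)\ge0.
\end{equation}
Mutual information and its conditional version are denoted by $I(\cdot\,;\cdot)$ and $I(\cdot\,;\cdot\mid\cdot)$.

Let $\psi(v)=\max\{-1,\min\{v,1\}\}$. For random variables $V$ and $Y$, with $V$ taking values in $(-\infty,\infty]$, define
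\[
 \cN(V\mid Y)=\E\psi(V)^2+\E\bigl|\E[\psi(V)\mid Y]\bigr|.
\]
We omit $Y$ when it is constant; then $\cN(V)\le\cN(V\mid Y)$. For real $v,v'$,
\begin{equation}\label{eq:psi}
 |\psi(v+v')-\psi(v)-\psi(v')|\le12\bigl(\psi(v)^2+\psi(v')^2\bigr),
\end{equation}
because the left side is at most $3$ and vanishes when $|v|,|v'|\le1/2$. This and the Lipschitz property of $\psi$ give
\begin{align}
 \cN(V\pm V'\mid Y)&\le C\cN(V\mid Y)+C\cN(V'\mid Y),\label{eq:Nadd}\\
 |\cN(V\mid Y)-\cN(V'\mid Y)|&\le6\,\E\min\{1,|V-V'|\}.\label{eq:Npert}
\end{align}
In \eqref{eq:Nadd} both variables are finite. In \eqref{eq:Npert} one of them may take the value $+\infty$.

\begin{lemma}\label{lem:LR}
Let $X$ have law $p$, let $w$ be a subprobability, and put $V=\log(p(X)/w(X))$. Then
\[
 2\hel(p,w)\le\cN(V)\le C\hel(p,w)\le CD(p\|w).
\]
\end{lemma}
\begin{proof}
Put $\varphi=1-e^{-V/2}$. Then $\E\varphi=\hel(p,w)$ and $\E\varphi^2\le2\hel(p,w)$. Take expectations in the pointwise inequalities
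\[
 |\psi(V)-2\varphi|+\psi(V)^2\le C\varphi^2,\qquad 2\varphi\le\psi(V)+\psi(V)^2.\qedhere
\]
\end{proof}

Applied conditionally on $Y$ and then averaged, the lemma also bounds $\cN(\,\cdot\mid Y)$ for conditional likelihood ratios.

\begin{lemma}[Anchors]\label{lem:anchor}
Let $U,Y,W$ be random variables. Let $f(u,y,w)\in[0,1]$ be defined whenever $(u,y)$ and $(y,w)$ each have positive probability. There is a function $\chi$, with $(Y,\chi(Y))$ in the support of $(Y,W)$, such that
\[
 \E f(U,Y,\chi(Y))\le2\,\E f(U,Y,W)+2I(U;W\mid Y).
\]
\end{lemma}
\begin{proof}
Let $p$ be the joint law. Let $p'$ have the same $(U,Y)$ and $(Y,W)$ marginals, with $U$ and $W$ independent given $Y$. Then $D(p\|p')=I(U;W\mid Y)$. Since $p'\le2p+2(\sqrt p-\sqrt{p'})^2$, the stated upper bound holds for $\E_{p'}f$. For each $y$, choose the value of $w$ that minimizes the conditional expectation of $f(U,y,w)$.
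\end{proof}

\subsection{An identity for the deficit}
Until the end of Section~\ref{sec:edges}, fix $T$ with $\|T\|_{\cb}=1$, and put
\[
 \delta=2d\log\frac1{\|T\|_q},\qquad p(i)=\frac{|T(i)|^q}{\|T\|_q^q}.
\]
Let $X=(X_1,\ldots,X_d)$ have law $p$. We write $X_{\le s}$, $X_{>s}$ for blocks of coordinates and $p_s$, $p_{\le s}$, $p_{>s}$ for marginal laws. Functions of $i$ are treated as random variables by evaluation at $X$.

The Christensen--Sinclair theorem \cite{CS} (see also \cite[Chapter~5]{Pisier} and \cite{ABP}), applied to the $C^*$-algebra $\ell_\infty^n$, gives a representation
\begin{equation}\label{eq:CS}
 T(i)=\langle\xi,\pi^1_{i_1}A_1\pi^2_{i_2}A_2\cdots A_{d-1}\pi^d_{i_d}\eta\rangle.
\end{equation}
Here $\pi^s_1,\ldots,\pi^s_n$ are mutually orthogonal projections on a Hilbert space $\mathcal H_s$, the maps $A_r:\mathcal H_{r+1}\to\mathcal H_r$ are contractions, and $\|\xi\|,\|\eta\|\le1$. This also holds over $\mathbb R$. Indeed, every complex test is a real test, so the complexification of a real $T$ is completely contractive. One then replaces each inner product in \eqref{eq:CS} by its real part.

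For $1\le s\le d$ define
\[
 \alpha_s(i_{\le s})=\pi^s_{i_s}A_{s-1}^*\cdots A_1^*\pi^1_{i_1}\xi,\qquad
 \beta_s(i_{\ge s})=\pi^s_{i_s}A_s\cdots A_{d-1}\pi^d_{i_d}\eta.
\]
Set $\mu_s=\|\alpha_s\|^2$, $\nu_s=\|\beta_s\|^2$ and $\mu_0=\nu_{d+1}=1$. Then
\[
 T=\langle\alpha_s,\beta_s\rangle,\qquad
 \sum_{i_s}\mu_s\le\mu_{s-1},\qquad \sum_{i_s}\nu_s\le\nu_{s+1}.
\]
In particular, $\mu_s$ and $\nu_s$ are subprobabilities that are positive at $X$. Introduce
\[
 \Lambda_s=\log\frac{p}{\mu_s\nu_{s+1}}\quad(0\le s\le d),\qquad
 K_s=\log\frac{\mu_s\nu_s}{|T|^2}\ge0\quad(1\le s\le d),\qquad K_0=0.
\]
The mean of $\Lambda_s$ is a sum of three nonnegative terms:
\begin{equation}\label{eq:Ds}
 D_s:=\E\Lambda_s=I(X_{\le s};X_{>s})+D(p_{\le s}\|\mu_s)+D(p_{>s}\|\nu_{s+1}).
\end{equation}

\begin{lemma}\label{lem:identity}
One has $\sum_{s=0}^d(D_s+\E K_s)=\delta$.
\end{lemma}
\begin{proof}
Since $\prod_{s=0}^d\mu_s\nu_{s+1}=\prod_{s=1}^d\mu_s\nu_s$, we have pointwise
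\[
 \sum_{s=0}^d(\Lambda_s+K_s)=(d+1)\log p-2d\log|T|=\delta.\qedhere
\]
\end{proof}

The lemma shows that $\delta\ge0$, which is \eqref{eq:BH}. We distribute $\delta$ among the slots by setting
\[
 \delta_s=\frac\delta d+\sum_{t=0}^d2^{-|s-t|}(D_t+\E K_t)\qquad(0\le s\le d).
\]
We shall repeatedly use that
\begin{equation}\label{eq:budget}
 D_s+\E K_s+\frac\delta d\le\delta_s,\qquad \delta_{s\pm1}\le2\delta_s,\qquad \sum_{s=0}^d\delta_s\le5\delta.
\end{equation}

For $1\le s\le d$, a \emph{predictor of $X_s$} is one of the following pairs $(Y,\kappa)$:
\[
 (X_{>s},\ \nu_s/\nu_{s+1}),\qquad (X_{<s},\ \mu_s/\mu_{s-1}),\qquad\text{or, if $s=1$,}\quad (X_{>1},\ \mu_1).
\]
For each value of $Y$, the function $\kappa$ is a subprobability in the variable $i_s$.

\begin{lemma}\label{lem:predictor}
Every predictor of $X_s$ satisfies
\[
 I(X_s;Y)\le2\delta_s,\qquad
 \cN\Bigl(\log\frac{p(X_s\mid Y)}\kappa\Bigm|Y\Bigr)\le C\delta_s.
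\]
\end{lemma}
\begin{proof}
By \eqref{eq:Ds}, the mutual information is at most $D_s$ or $D_{s-1}$. In the three cases, the mean of the logarithm is, respectively,
\begin{gather*}
 D(p_{\ge s}\|\nu_s)-D(p_{>s}\|\nu_{s+1})\le D_{s-1},\qquad
 D(p_{\le s}\|\mu_s)-D(p_{<s}\|\mu_{s-1})\le D_s,\\
 I(X_1;X_{>1})+D(p_1\|\mu_1)\le D_1.
\end{gather*}
Apply Lemma~\ref{lem:LR} conditionally on $Y$.
\end{proof}

\section{Selection of the cube}\label{sec:cube}

In Sections~\ref{sec:cube}--\ref{sec:edges} we assume that $\delta$ is below a sufficiently small absolute constant. Put $\ell=d^{-1}\log p(X)$. Since $|T|^2=e^{-\delta/d}p^{1+1/d}$, the definitions give
\begin{equation}\label{eq:levels}
 \log\frac{\nu_s}{\nu_{s+1}}=\ell+\Lambda_s+K_s-\frac\delta d\quad(1\le s\le d),\qquad
 \log\mu_1=\ell+\Lambda_0+K_1-\frac\delta d.
\end{equation}

\begin{lemma}\label{lem:cube}
There is a cube $J\subseteq[n]^d$, of side $m$, with the following properties. If $u_s$ is the uniform probability on $J_s$, then for $1\le s\le d$
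\begin{equation}\label{eq:cube}
 \hel(p_s,u_s)+\Pp(X_s\notin J_s)+\cN(\ell+\log m)\le C\delta_s.
\end{equation}
Moreover, every predictor $(Y,\kappa)$ of $X_s$ satisfies
\begin{equation}\label{eq:centered}
 \cN(\log(m\kappa)\mid Y)\le C\delta_s.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Flat marginals.}
Put $\ell_s=\log p_s(X_s)$. Lemma~\ref{lem:LR} gives $\cN(\Lambda_s)\le C\delta_s$ and
\[
 \cN\bigl(\log p(X_s\mid X_{>s})-\ell_s\bigr)\le CI(X_s;X_{>s})\le C\delta_s.
\]
Combining these with Lemma~\ref{lem:predictor} and \eqref{eq:levels}, by means of \eqref{eq:Nadd} and \eqref{eq:Npert}, we get
\begin{equation}\label{eq:common}
 \cN(\ell_s-\ell)\le C\delta_s.
\end{equation}
Let $t\in[d]$ be adjacent to $s$. Then $\E\psi(\ell_s-\ell_t)^2\le C\delta_s$ and $I(X_s;X_t)\le2\delta_s$. Lemma~\ref{lem:anchor}, with constant $Y$, provides a number $c_s$ such that $\E\psi(\ell_s-c_s)^2\le C\delta_s$. Define
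\[
 I_s=\{j:p_s(j)>0,\ |\log p_s(j)-c_s|<1\},\qquad m_s=|I_s|.
\]
Summing separately over $I_s$ and its complement gives
\[
 \|\sqrt{p_s}-e^{c_s/2}\one_{I_s}\|_2^2\le C\delta_s.
\]
In particular $\Pp(X_s\notin I_s)\le C\delta_s$, and $I_s$ is nonempty. Normalizing a nonzero vector at most doubles its distance from a unit vector. Hence $\hel(p_s,m_s^{-1}\one_{I_s})\le C\delta_s$.

\smallskip\noindent\emph{Step 2: A common side length.}
Lemma~\ref{lem:LR} and \eqref{eq:Npert} now give $\cN(\ell_s+\log m_s)\le C\delta_s$. By \eqref{eq:common}, also $\cN(\ell+\log m_s)\le C\delta_s$. Therefore, for all $s,t\in[d]$,
\[
 |\psi(\log m_s-\log m_t)|\le C(\delta_s+\delta_t)<1.
\]
Choose $t\in[d]$ with $\delta_t$ minimal and put $m=m_t$. Then $|\log(m_s/m)|\le C\delta_s$. Let $J_s\subseteq[n]$ be a subset or a superset of $I_s$ with $m$ elements. We have
\[
 \hel(m_s^{-1}\one_{I_s},u_s)=1-e^{-|\log(m_s/m)|/2}\le C\delta_s,
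\]
and \eqref{eq:cube} follows from \eqref{eq:hel}.

\smallskip\noindent\emph{Step 3: Predictors.}
By \eqref{eq:hel} and \eqref{eq:KL},
\[
 \E\,\hel\bigl(p(\,\cdot\mid Y),u_s\bigr)\le I(X_s;Y)+2\hel(p_s,u_s)\le C\delta_s.
\]
Also $u_s(X_s)=1/m$ outside an event of probability at most $C\delta_s$. The conditional form of Lemma~\ref{lem:LR} and \eqref{eq:Npert} give $\cN(\log(m\,p(X_s\mid Y))\mid Y)\le C\delta_s$. Subtract the variable in Lemma~\ref{lem:predictor} to obtain \eqref{eq:centered}.
\end{proof}

\section{The sharp quadratic estimate}\label{sec:quadratic}

In this section $L^r$ norms refer to the law $p$. Define
\[
 g_0=\log(m\mu_1),\qquad g_s=\log(m\nu_s/\nu_{s+1})\quad(1\le s\le d).
\]
These variables measure the departure of $|T|$ from a flat array. We show that they are orthogonal up to errors that are small in $L^1$. Since $q<2$, such errors do not affect the leading constant.

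\begin{lemma}\label{lem:quadratic}
There are real random variables $V_0,\ldots,V_d$ of mean zero such that
\[
 \E\min\{1,|g_s/2-V_s|\}\le C\delta_s\quad(0\le s\le d),\qquad
 \Bigl\|\sum_{s\in S}V_s\Bigr\|_{L^2}^2\le\frac\delta q\quad(S\subseteq\{0,\ldots,d\}).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Linearization.}
Set $\gamma_s=\psi(g_s)$ and
\[
 \lambda_s=\operatorname{sgn}(\Lambda_s)\sqrt{2(\Lambda_s+e^{-\Lambda_s}-1)}.
\]
Since $\E e^{-\Lambda_s}\le1$, we have $\E\lambda_s^2\le2D_s$. Taylor expansion at zero and inspection of the two tails show that $|\lambda_s-\psi(\Lambda_s)|+\psi(\Lambda_s)^2\le C\lambda_s^2$. Hence \eqref{eq:levels}, \eqref{eq:psi} and \eqref{eq:cube} give
\[
 \|\gamma_s-\psi(\ell+\log m)-\lambda_s\|_{L^1}\le C\delta_s\qquad(0\le s\le d).
\]
Let $\bar\gamma$ and $\bar\lambda$ be the averages over $s=0,\ldots,d$. The average of the errors above is at most $C\delta/d\le C\delta_s$. Thus
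\begin{equation}\label{eq:linear}
 \|(\gamma_s-\bar\gamma)-(\lambda_s-\bar\lambda)\|_{L^1}\le C\delta_s.
\end{equation}

\smallskip\noindent\emph{Step 2: Separating the slots.}
The operators $\Delta_s=\E[\,\cdot\mid X_{\ge s}]-\E[\,\cdot\mid X_{>s}]$, $1\le s\le d$, are mutually orthogonal projections on $L^2$. Put $\E'=\E[\,\cdot\mid X_1]$ and
\[
 \Pi_0=\Delta_1\E'\Delta_1,\qquad \Pi_1=\Delta_1(I-\E')\Delta_1,\qquad \Pi_s=\Delta_s\quad(2\le s\le d).
\]
These operators are positive semidefinite and their sum is at most $I$. Their ranges consist of mean-zero variables, and their norms on $L^1$ are at most $8$. We claim that
\begin{equation}\label{eq:separate}
 \|\Pi_s\gamma_t-\one_{\{s=t\}}\gamma_t\|_{L^1}\le C\delta_t\qquad(0\le s,t\le d).
\end{equation}
For $t\ge1$, the variable $\gamma_t$ depends only on $X_{\ge t}$. The first kind of predictor in \eqref{eq:centered} therefore gives $\|\gamma_t-\Delta_t\gamma_t\|_{L^1}\le C\delta_t$. The third kind gives $\|\gamma_0-\Delta_1\gamma_0\|_{L^1}\le C\delta_0$. This proves \eqref{eq:separate} unless $s,t\in\{0,1\}$. For those cases, observe that $\E'\gamma_0=\gamma_0$ and that
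\[
 g_1=\log(m\mu_2/\mu_1)+K_1-K_2.
\]
The predictor $(X_1,\mu_2/\mu_1)$ of $X_2$ then gives $\|\E'\gamma_1\|_{L^1}\le C\delta_1$, which completes the proof of the claim.

Define $V_s=q^{-1}\Pi_s(\lambda_s-\bar\lambda)$. By \eqref{eq:linear} and \eqref{eq:separate}, its $L^1$ distance from
\[
 \frac1q\Bigl(1-\frac1{d+1}\Bigr)\gamma_s=\frac{\gamma_s}2
\]
is at most $C\delta_s$. Also $\Pp(g_s\ne\gamma_s)\le C\delta_s$ by \eqref{eq:centered}. The first assertion follows.

\smallskip\noindent\emph{Step 3: The constant.}
Because $\sum_s\Pi_s\le I$, Cauchy--Schwarz gives $\|\sum_{s\in S}\Pi_sf_s\|_{L^2}^2\le\sum_{s\in S}\|\Pi_s^{1/2}f_s\|_{L^2}^2$ for any $f_s$. The squares of the coefficients of $\lambda_0,\ldots,\lambda_d$ in $\lambda_s-\bar\lambda$ add up to $d/(d+1)=q/2$. A second application of Cauchy--Schwarz yields
\[
 \Bigl\|\sum_{s\in S}V_s\Bigr\|_{L^2}^2
 \le\frac1{2q}\sum_{s\in S}\sum_{t=0}^d\|\Pi_s^{1/2}\lambda_t\|_{L^2}^2
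 \le\frac1{2q}\sum_{t=0}^d\E\lambda_t^2\le\frac\delta q.\qedhere
\]
\end{proof}

To measure multiplicative errors, put $\tau(z)=\min\{1,|\operatorname{Log}z|\}$, using the principal complex logarithm, and $\tau(0)=1$. Let $\ph z=z/|z|$, with $\ph0=1$. Then
\begin{equation}\label{eq:tau}
 \tau(zw)\le\tau(z)+\tau(w),\qquad \tau(z)\le2|z-1|,\qquad \max\{\tau(|z|),\tau(\ph z)\}\le\tau(z),
\end{equation}
and $\tau(1/z)=\tau(z)$ for $z\ne0$.

\begin{lemma}\label{lem:transfer}
Let $R$ be an array with $\|R\|_q\le1$. Suppose that a real random variable $V$ satisfies $\E V=0$, $\E V^2\le\delta/q$ and $\E\tau(e^VR/T)\le C\delta$. Then
\[
 \|T-R\|_q\le\sqrt{\delta/q}+C\delta^{1/q}.
\]
\end{lemma}
\begin{proof}
Put $\omega=\tau(e^VR/T)$, and let $\Omega\subseteq\supp T$ be the set where $|V|\le1$ and $\omega<1$. Then $p(\Omega^c)\le C\delta$. On $\Omega$,
\[
 |R/T-1+V|\le C(V^2+\omega),\qquad |R/T|^q\ge1-qV-q\omega.
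\]
The variable $(V^2+\omega)\one_\Omega$ is at most $2$ and has mean at most $C\delta$. The first inequality therefore gives
\[
 \|(T-R)\one_\Omega\|_q\le\|V\|_{L^q}+C\delta^{1/q}\le\sqrt{\delta/q}+C\delta^{1/q}.
\]
Next, $|\E V\one_\Omega|=|\E V\one_{\Omega^c}|\le C\delta$ by Cauchy--Schwarz, and $\|T\|_q^q\ge1-\delta$. The second inequality gives $\|R\one_\Omega\|_q^q\ge1-C\delta$. Thus both $|T|^q$ and $|R|^q$ have mass at most $C\delta$ outside $\Omega$.
\end{proof}

\section{Contraction edges and polar estimates}\label{sec:edges}

\begin{lemma}\label{lem:edges}
There are contractions $B_1,\ldots,B_{d-1}\in\mathbb K^{n\times n}$ such that
\begin{gather}
 \E\,\tau\Bigl(\frac{\sqrt{\mu_1\nu_d}}{T}\prod_{r=1}^{d-1}B_r(X_r,X_{r+1})\Bigr)\le C\delta,\label{eq:chain}\\
 \sum_{a\in J_r}\sum_{b\in J_{r+1}}|B_r(a,b)|\ge(1-C\delta_r)m^{3/2}\qquad(1\le r\le d-1).\label{eq:edge-mass}
\end{gather}
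\end{lemma}

\begin{proof}
\emph{Step 1: One direction for each index.}
For nonzero vectors write
\[
 \sin^2(x,y)=1-\frac{|\langle x,y\rangle|^2}{\|x\|^2\|y\|^2}.
\]
The sine is a metric on lines, and $\E\sin^2(\alpha_s,\beta_s)=\E(1-e^{-K_s})\le\delta_s$. Moreover $I(X_{<s};X_{>s}\mid X_s)\le D_s$. Use Lemma~\ref{lem:anchor} to replace $X_{>s}$ in $\beta_s$ by a function of $X_s$. Together with the triangle inequality, this gives unit vectors $e^s_j\in\operatorname{ran}\pi^s_j$, for $p_s(j)>0$, such that
\begin{equation}\label{eq:angles}
 \E\sin^2(\alpha_s,e^s_{X_s})+\E\sin^2(\beta_s,e^s_{X_s})\le C\delta_s.
\end{equation}
At the endpoints we take $e^1_j=\alpha_1(j)/\|\alpha_1(j)\|$ and $e^d_j=\beta_d(j)/\|\beta_d(j)\|$, for which \eqref{eq:angles} is immediate. Put $e^s_j=0$ if $p_s(j)=0$.

Define
\[
 x_s=\sqrt{\mu_s}\,\ph\langle\alpha_s,e^s_{X_s}\rangle,\qquad
 y_s=\sqrt{\nu_s}\,\ph\langle e^s_{X_s},\beta_s\rangle.
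\]
These are functions of $X_{\le s}$ and $X_{\ge s}$, respectively, and $x_1=\sqrt{\mu_1}$, $y_d=\sqrt{\nu_d}$. Let $\varphi,\varphi'\in[0,\pi/2]$ be the two angles in \eqref{eq:angles}. Decomposing $\alpha_s$ and $\beta_s$ along $e^s_{X_s}$ gives
\[
 \Bigl|\frac T{x_sy_s}-\cos\varphi\cos\varphi'\Bigr|\le\sin\varphi\sin\varphi',\qquad
 \frac{\langle e^s_{X_s},\beta_s\rangle}{y_s}=\cos\varphi'.
\]
Both quotients differ from one by at most $2(\sin^2\varphi+\sin^2\varphi')$. Consequently
\begin{equation}\label{eq:split}
 \E\,\tau\Bigl(\frac T{x_sy_s}\Bigr)+\E\,\tau\Bigl(\frac{\langle e^s_{X_s},\beta_s\rangle}{y_s}\Bigr)\le C\delta_s.
\end{equation}

\smallskip\noindent\emph{Step 2: Construction of the edges.}
We have $\langle e^r_{X_r},\beta_r\rangle=\langle e^r_{X_r},A_r\beta_{r+1}\rangle$. Using \eqref{eq:split} for $s=r$ and $s=r+1$, we obtain
\[
 \E\,\tau\Bigl(\frac{x_r}{x_{r+1}}\Bigl\langle e^r_{X_r},A_r\frac{\beta_{r+1}}{y_{r+1}}\Bigr\rangle\Bigr)\le C\delta_r.
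\]
Apply Lemma~\ref{lem:anchor} to the triple $(X_{\le r},X_{r+1},X_{>r+1})$, whose conditional mutual information is at most $D_{r+1}$. Only the unit vector $\beta_{r+1}/y_{r+1}$ involves the last block. It is replaced by $f_{X_{r+1}}$, where each $f_b$ is a unit vector in $\operatorname{ran}\pi^{r+1}_b$. Put $f_b=0$ if $p_{r+1}(b)=0$, and set $B_r(a,b)=\langle e^r_a,A_rf_b\rangle$. The nonzero vectors in each of the two families are orthonormal, so $B_r$ is a contraction. By construction,
\begin{equation}\label{eq:one-edge}
 \E\,\tau\bigl(B_r(X_r,X_{r+1})\,x_r/x_{r+1}\bigr)\le C\delta_r.
\end{equation}
Multiply these quotients over $r$ and use \eqref{eq:split} with $s=d$. By \eqref{eq:tau} and \eqref{eq:budget}, this proves \eqref{eq:chain}.

\smallskip\noindent\emph{Step 3: The mass of an edge.}
Let $p'$ be the law of $(X_r,X_{r+1})$, and let $u'=u_r\otimes u_{r+1}$. Since $\hel$ is subadditive under products,
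\[
 \hel(p',u')\le I(X_r;X_{r+1})+2\hel(p_r,u_r)+2\hel(p_{r+1},u_{r+1})\le C\delta_r.
\]
Hence $\cN(\log(m^2p'))\le C\delta_r$. By \eqref{eq:centered}, the variable
\[
 V=\log(m^2p')-\log(m\mu_{r+1}/\mu_r)
\]
also satisfies $\cN(V)\le C\delta_r$. The function $w(a,b)=u_r(a)|B_r(a,b)|^2$ is a subprobability. Taking moduli in \eqref{eq:one-edge} and using \eqref{eq:cube} gives
\[
 \E\min\{1,|\log(p'/w)-V|\}\le C\delta_r.
\]
By \eqref{eq:Npert} and the lower bound in Lemma~\ref{lem:LR}, $\hel(p',w)\le C\delta_r$. Thus $\hel(u',w)\le C\delta_r$, which is \eqref{eq:edge-mass}.
\end{proof}

The next lemma shows that the errors made in passing to polar factors add in squares. It does not involve $T$.

\begin{lemma}\label{lem:polar}
Let $P$ be a normalized flat path with edges $H_r$. Let $U_r$ be a unitary polar factor of $H_r$, and let $Q$ be the corresponding normalized unitary chain. Put $\eta_r=1-m^{-3/2}\|H_r\|_{S_1}$. Then
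\[
 \frac{\|H_r-\sqrt m\,U_r\|_F^2}{m^2}=2\eta_r,\qquad \|P-Q\|_q^2\le6\sum_{r=1}^{d-1}\eta_r.
\]
\end{lemma}
\begin{proof}
The identity follows by expanding the square. For the inequality, identify each $J_s$ with $[m]$ and use uniform averages. The entrywise product $\phi_r=\sqrt m\,U_r\overline{H_r}$ satisfies $\E|\phi_r|^2=1$ and $\E\phi_r=1-\eta_r$. Hence the operator $(\Phi_rf)(a)=\E_b\phi_r(a,b)f(b)$ is a contraction on $L^2$. Its distance from the averaging projection is at most $\sqrt{2\eta_r}$.

Write $\Phi_r\cdots\Phi_{d-1}1=t_r+z_r$, with $t_r$ constant and $\E z_r=0$. Set $t_d=1$, $z_d=0$ and $\eta_d=0$. Then $\|z_r\|_{L^2}\le\sqrt{2\eta_r}$, and
\[
 |t_r-t_{r+1}|=|-\eta_rt_{r+1}+\E\Phi_rz_{r+1}|
 \le\eta_r+2\sqrt{\eta_r\eta_{r+1}}\le2\eta_r+\eta_{r+1}.
\]
Thus $|1-t_1|\le3\sum_r\eta_r$. Finally, $\E\prod_r\phi_r=t_1$, and $\E|\prod_r\phi_r|^2=1$ by unitarity. Therefore \eqref{eq:holder} gives
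\[
 \|P-Q\|_q^2\le\E\Bigl|1-\prod_r\phi_r\Bigr|^2=2-2\operatorname{Re}t_1\le6\sum_r\eta_r.\qedhere
\]
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

If $d\varepsilon$ exceeds a fixed positive absolute constant, then Theorems~\ref{thm:A} and~\ref{thm:B} hold with $m=1$ and all edges equal to $1$, since the distances are at most $2$. We may therefore assume that $d\varepsilon$ is small. Then $\delta\le2d\varepsilon(1+\varepsilon)$, the preceding sections apply, and
\begin{equation}\label{eq:convert}
 \sqrt{\delta/q}+C\delta^{1/q}\le\sqrt{(d+1)\varepsilon}+C(d\varepsilon)^{1/q}.
\end{equation}

Take the cube $J$ of Lemma~\ref{lem:cube}. Summing \eqref{eq:cube} over $s$ gives $\Pp(X\notin J)\le C\delta$, which proves the tail estimate. Let $P$ be the normalized flat path on $J$ with edges $H_r(a,b)=\ph B_r(a,b)$. Since $\sum_{s=0}^dg_s=\log(m^{d+1}\mu_1\nu_1)$, on the event $X\in J$ we have
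\[
 \frac PT=\frac{\prod_rH_r(X_r,X_{r+1})}{\ph T}\,
 \exp\Bigl(\frac{K_1}2-\frac12\sum_{s=0}^dg_s\Bigr).
\]
The value of $\tau$ at the first factor is bounded by the integrand in \eqref{eq:chain}. Put $V=\sum_{s=0}^dV_s$. Lemma~\ref{lem:quadratic} and \eqref{eq:tau} give $\E\tau(e^VP/T)\le C\delta$. Lemma~\ref{lem:transfer} and \eqref{eq:convert} now give the main estimate. The last assertion follows because $1/q>1/2$. \qed

\section{Proof of Theorem B}\label{sec:B}

We keep the notation of Section~\ref{sec:A} and restrict each $B_r$ to $J_r\times J_{r+1}$, where it is still a contraction. Trace duality and \eqref{eq:edge-mass} give
\[
 \|H_r\|_{S_1}\ge\sum_{a,b}\overline{H_r(a,b)}B_r(a,b)\ge(1-C\delta_r)m^{3/2}.
\]
Thus $\eta_r\le C\delta_r$ in Lemma~\ref{lem:polar}. That lemma, \eqref{eq:budget} and Theorem~\ref{thm:A} prove \eqref{eq:B1}.

For \eqref{eq:B2} we may assume $\varepsilon>0$, since otherwise $T=Q$. Let $R$ be the normalized contraction chain on $J$ with edges $B_r$. On the event $X\in J$,
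\[
 \frac RT=e^{-(g_0+g_d)/2}\,\frac{\sqrt{\mu_1\nu_d}}T\prod_rB_r(X_r,X_{r+1}).
\]
By \eqref{eq:chain} and Lemma~\ref{lem:quadratic}, Lemma~\ref{lem:transfer} applies with $V=V_0+V_d$. Hence
\begin{equation}\label{eq:TR}
 \|T-R\|_q\le\sqrt{(d+1)\varepsilon}+C(d\varepsilon)^{1/q}.
\end{equation}

It remains to make the edges unitary. By Cauchy--Schwarz and \eqref{eq:edge-mass},
\[
 \|B_r\|_{S_1}\ge\|B_r\|_F^2\ge(1-C\delta_r)m.
\]
Thus the singular values $\sigma_j$ of $B_r$ satisfy $\sum_j(1-\sigma_j)\le C\delta_rm$. Fix $0<\theta\le1$ and put $k=\lfloor\theta m\rfloor$. Form $B_r'$ by keeping the $k$ smallest singular values and raising the others to one. Each change is at most $C\delta_rm/(k+1)\le C\delta_r/\theta$, so
\[
 \|B_r-B_r'\|_F^2\le C\delta_r^2m/\theta.
\]
Let $R'$ be the normalized contraction chain with edges $B_r'$. Replace one edge at a time, and sum the squared moduli from both ends of the chain toward that edge. This gives
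\[
 \|R-R'\|_q\le\sqrt m\,\|R-R'\|_F\le m^{-1/2}\sum_r\|B_r-B_r'\|_F\le\frac{Cd\varepsilon}{\sqrt\theta}.
\]

Complete each of the $k$ retained singular values to a $2\times2$ rotation. This exhibits $B_r'$ as a corner of a unitary matrix over $\mathbb K$ of order $m'=m+k$. Let $Q'$ be the normalized chain with these unitary edges on the cube $J'=\prod_s(J_s\cup\{n+1,\ldots,n+k\})$, which lies in $[2n]^d$.

On $J$ we have $Q'=(m/m')R'$, so $\|R'-Q'\one_J\|_q\le\theta$. The set $J'\setminus J$ is covered by $dk$ slices. Each has $(m')^{d-1}$ points, and $Q'$ has Frobenius norm $1/m'$ on it. By \eqref{eq:holder}, $\|Q'\one_{J'\setminus J}\|_q\le(dk/m')^{1/q}$. Altogether,
\[
 \|R-Q'\|_q\le Cd\varepsilon/\sqrt\theta+\theta+(d\theta)^{1/q}.
\]
Choose $\theta=\varepsilon^{2d/(2d+1)}$ and add \eqref{eq:TR} to obtain \eqref{eq:B2}. \qed

\section{Proof of Theorem C}\label{sec:C}

This section does not use the entropy estimates, and its notation is local. We construct an almost flat orthogonal matrix that is essentially the sum of a sparse matrix and a matrix of low rank, both of controlled Frobenius norm. A Hadamard matrix cannot correlate with such a sum. This principle underlies the lower bounds for rigidity under bounded changes \cite{Lokam,KR}. By contrast, without a bound on the changes, Walsh--Hadamard matrices are not rigid \cite{AW}.

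\subsection{A defective switching}
Four columns of a Hadamard matrix whose entrywise product is constant can be switched to produce another Hadamard matrix \cite{Orrick}. We switch four columns whose product is only nearly constant. The starting matrix is a twisted tensor product in the sense of Di\c t\u a \cite{Dita}.

\begin{lemma}\label{lem:seed}
Let $k\ge2$ be a power of two. There are a real Hadamard matrix $W$ of order $4k$, an orthogonal projection $\Pi_1$ of rank two, and an orthogonal matrix $O$ commuting with $\Pi_1$, with the following properties. Put $\Pi_0=I-\Pi_1$, $W_j=\Pi_jW$ and $Y=OW_1$.
\begin{enumerate}
\item[(a)] The matrices $W_0$ and $W_1$ have disjoint supports, and $|\supp W_1|=8k$.
\item[(b)] There is a matrix $Y^\flat$, with entries $\pm1$ on $\supp W_1$ and zero elsewhere, such that $\|Y-Y^\flat\|_F^2=16$.
\item[(c)] One has $Y=S+L$, where $\supp S\subseteq\supp W_0$, $L=\Pi_0L$, and $\|S\|_F^2,\|L\|_F^2\le8k^2$.
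\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_j$ be the Sylvester Hadamard matrix of order $j$. With rows and columns indexed by $[4]\times[k]$, define
\[
 W\bigl((x,a),(y,b)\bigr)=(-1)^{\one_{\{a=1,\ y=4\}}}F_4(x,y)F_k(a,b).
\]
Summing first in $x$ and then in $a$ shows that the columns are orthogonal. Let $h_y$ be the column with index $(y,1)$. The entries in each row of $F_4$ have product one. Hence $h_1h_2h_3h_4=-1$ exactly on the four rows with $a=1$.

The vectors $u_1=(h_1+h_2)/2$ and $u_2=(h_3+h_4)/2$ are orthogonal and have entries in $\{0,\pm1\}$. Their supports $A_1,A_2$ have $2k$ elements each, and their symmetric difference consists of those four rows. Thus $|A_1\setminus A_2|=|A_2\setminus A_1|=2$. Let $v_1$ be the indicator vector of the column indices $(1,1),(2,1)$, and $v_2$ that of $(3,1),(4,1)$.

Let $\Pi_1$ project onto the span of $u_1,u_2$. Let $O$ exchange $u_1$ and $u_2$ and fix their orthogonal complement. Then
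\[
 W_1=u_1v_1^{\mathsf T}+u_2v_2^{\mathsf T},\qquad Y=u_2v_1^{\mathsf T}+u_1v_2^{\mathsf T}.
\]
The matrix $W_1$ agrees with $W$ on its support, which proves (a). Each of $\supp Y$ and $\supp W_1$ has eight points outside the other. Deleting the eight extra entries of $Y$ and filling the eight missing ones with $1$ proves (b).

Finally, set
\[
 S=k\bigl((u_2\one_{A_2\setminus A_1})v_1^{\mathsf T}+(u_1\one_{A_1\setminus A_2})v_2^{\mathsf T}\bigr).
\]
Then $\supp S\subseteq\supp W_0$ and $\|S\|_F^2=8k^2$. The vector $u_2\one_{A_2\setminus A_1}$ is orthogonal to $u_1$ and has inner product $2$ with $u_2$, so its projection under $\Pi_1$ is $u_2/k$. The same holds with the indices exchanged. Hence $\Pi_1S=Y$, and (c) holds with $L=-\Pi_0S$.
\end{proof}

\subsection{Proof of part (i)}
\emph{Step 1: A small covering family.}
Put $\ell=k^4$ and $\sigma=1/(2k)$, so that $M=(4k)^\ell$. For a word $c\in\{0,1\}^\ell$ with $|c|$ ones, define
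\[
 W_c=\bigotimes_{j=1}^\ell W_{c_j},\qquad \Pi_c=\bigotimes_{j=1}^\ell\Pi_{c_j},\qquad
 w(c)=\sigma^{|c|}(1-\sigma)^{\ell-|c|}.
\]
The supports of the $W_c$ partition the set of matrix positions. The $\Pi_c$ are mutually orthogonal projections with sum $I$. Moreover,
\begin{equation}\label{eq:cells}
 |\supp W_c|=\|W_c\|_F^2=w(c)M^2,\qquad \operatorname{rank}\Pi_c=w(c)M.
\end{equation}

Given a family $\mathcal C$ of words, call $c$ \emph{covered} if changing one of its ones to zero produces a word in $\mathcal C$. This is a variant of an asymmetric covering code \cite{CEK}. Let $\mathcal U$ be the set of uncovered words. If each word is included in $\mathcal C$ independently with probability $k^{-2}$, then $c$ is uncovered with probability $(1-k^{-2})^{|c|}$. Therefore
\[
 \E\bigl(w(\mathcal C)+w(\mathcal U)\bigr)=k^{-2}+(1-\sigma k^{-2})^\ell\le k^{-2}+e^{-k/2}\le4k^{-2}.
\]
Fix $\mathcal C$ with $w(\mathcal C)+w(\mathcal U)\le4k^{-2}$. For each covered $c$, choose a position $j(c)$ witnessing this, and let $c^-\in\mathcal C$ be the resulting word.

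\smallskip\noindent\emph{Step 2: Switching once in each word.}
For a matrix $A$ of order $4k$ and a covered word $c$, let $W_c[A]$ be the tensor product $W_c$ with the factor $W_1$ at position $j(c)$ replaced by $A$. Given signs $\epsilon_c$, put
\[
 \mathcal T(A)=\sum_{c\notin\mathcal U}\epsilon_cW_c[A],\qquad R=\sum_{c\in\mathcal U}W_c.
\]
The map $\mathcal T$ is linear. For independent uniform signs, \eqref{eq:cells} gives $\E\|\mathcal T(A)\|_F^2\le M^2\|A\|_F^2/(8k)$. By Lemma~\ref{lem:seed}, the sum
\[
 \tfrac k2\|\mathcal T(Y-Y^\flat)\|_F^2+\tfrac1k\|\mathcal T(S)\|_F^2+\tfrac1k\|\mathcal T(L)\|_F^2
\]
has mean at most $3M^2$. We can thus fix the signs so that
\begin{equation}\label{eq:signs}
 \|\mathcal T(Y-Y^\flat)\|_F^2\le\frac{6M^2}k,\qquad
 \|\mathcal T(S)\|_F^2\le3kM^2,\qquad \|\mathcal T(L)\|_F^2\le3kM^2.
\end{equation}
Define
\[
 Z=\mathcal T(Y^\flat)+R,\qquad \sqrt M\,U=\mathcal T(Y)+R.
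\]
Each $W_c[Y^\flat]$ has entries $\pm1$ on $\supp W_c$ and vanishes elsewhere, so $Z$ is a sign matrix.

For covered $c$, let $O_c$ be $\epsilon_c$ times the action of $O$ on the factor $j(c)$. For uncovered $c$, put $O_c=I$. Then
\[
 \sqrt M\,U=\Bigl(\sum_cO_c\Pi_c\Bigr)W^{\otimes\ell}.
\]
Each $O_c$ is orthogonal and commutes with $\Pi_c$, so the matrix in parentheses is orthogonal. Hence $U$ is orthogonal. The bound on $\|Z-\sqrt M\,U\|_F$ is the first estimate in \eqref{eq:signs}.

\smallskip\noindent\emph{Step 3: The sparse and low-rank parts.}
By Lemma~\ref{lem:seed}(c), the support of $W_c[S]$ lies in that of $W_{c^-}$, and the range of $W_c[L]$ lies in that of $\Pi_{c^-}$. Every $c^-$ belongs to $\mathcal C$, so \eqref{eq:cells} gives
\[
 |\supp\mathcal T(S)|\le4M^2/k^2,\qquad \operatorname{rank}\mathcal T(L)\le4M/k^2.
\]
Cauchy--Schwarz and \eqref{eq:signs} yield
\[
 \sum_{a,b}|\mathcal T(S)(a,b)|\le\sqrt{12/k}\,M^2,\qquad \|\mathcal T(L)\|_{S_1}\le\sqrt{12/k}\,M^{3/2}.
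\]
Suppose that $G$ has entries of modulus at most one and $\|G\|_{\op}\le\sqrt M$. Pair $G$ with the four terms of
\[
 Z=\mathcal T(S)+\mathcal T(L)+\mathcal T(Y^\flat-Y)+R.
\]
For the last two use $\|G\|_F\le M$ and $\|R\|_F\le2M/k$. We obtain
\[
 \frac1{M^2}\Bigl|\sum_{a,b}Z(a,b)G(a,b)\Bigr|\le2\sqrt{\frac{12}k}+\sqrt{\frac6k}+\frac2k\le\frac{11}{\sqrt k}.
\]
Homogeneity gives \eqref{eq:uncorrelated}. \qed

\subsection{Proof of part (ii)}
Let $T$ be the normalized unitary chain on $[M]^d$ whose first edge is $U$ and whose other edges are $M^{-1/2}F_M$. Then $\|T\|_{\cb}=1$ over either field. The functional
\[
 \Phi(A)=M^{-(d-1)/2}\sum_{i\in[M]^d}A(i)\,Z(i_1,i_2)\prod_{r=2}^{d-1}F_M(i_r,i_{r+1})
\]
has norm one on $\ell_q$. Hence
\[
 \|T\|_q\ge\Phi(T)=1-\frac{\|Z-\sqrt M\,U\|_F^2}{2M^2}\ge1-\frac3k.
\]

Write an arbitrary extremizer as $E=\lambda P$, where $P$ is a normalized flat path with Hadamard edges on a cube of side $m$. If $|\lambda|>2$, then $\|T-E\|_q\ge1$. Assume $|\lambda|\le2$, and put $t=m/M$ and $\eta=11/\sqrt k$.

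In the sum defining $\Phi(P)$, at most $\min\{m,M\}^{d-2}$ choices of $(i_3,\ldots,i_d)$ contribute. For each of them, the remaining sum is $m^{-(d+1)/2}$ times the pairing of $Z$ with a matrix $G$. This matrix is a submatrix of the first edge of $P$, with its columns multiplied by phases, extended by zero. Its entries have modulus at most one, at most $m^2$ of them are nonzero, and $\|G\|_{\op}\le\sqrt m$.

If $t\ge1$, then \eqref{eq:uncorrelated} gives $|\Phi(P)|\le\eta t^{-d/2}\le\eta$. If $t<1$, we also use the bound on the number of entries:
\[
 |\Phi(P)|\le t^{(d-5)/2}\min\{\eta,t^2\}\le\eta^{1/4}t^{(d-2)/2}\le\eta^{1/4}.
\]
In both cases $\|T-E\|_q\ge\Phi(T)-2|\Phi(P)|\ge1-Ck^{-1/8}$. \qed

\section{Sharpness of Theorems A and B}\label{sec:sharp}

We use the family introduced in \cite[Section~10]{NPT} to show that the exponent $1/2$ is optimal. Let $\sigma_1=1$, $\sigma_2=-1$ and $\rho=2^{-(d+1)/2}$. For $0<t\le1/4$ define
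\[
 T_t(i)=\rho\,\frac{1+\sigma_{i_1}t}{\sqrt{1+t^2}}\prod_{r=1}^{d-1}F_2(i_r,i_{r+1})\qquad(i\in[2]^d).
\]
It is shown there that $\|T_t\|_{\cb}=1$ and that the deficit is $\varepsilon_t=t^2/(d+1)+O_d(t^4)$. We need more precise lower bounds for the distances.

\begin{proposition}\label{prop:sharp}
Let $e_t$ be the $\ell_q$ distance from $T_t$ to the set of all normalized flat paths and normalized unitary chains, over either field and in any ambient dimension.
\begin{enumerate}
\item[(i)] For all $d$ and $t$, one has $\varepsilon_t\le2t^2/d$ and $e_t\ge t/4$.
\item[(ii)] For fixed $d$, one has $e_t\ge(1-o(1))\sqrt{(d+1)\varepsilon_t}$ as $t\to0$.
\end{enumerate}
\end{proposition}

Taking $t=\min\{1/4,\sqrt{d\varepsilon/2}\}$ in (i) shows that the order $\min\{1,\sqrt{d\varepsilon}\}$ is attained for all $d\ge2$ and $0<\varepsilon\le1$.

\begin{proof}
Put $F=T_t/\rho$ and use uniform measure on $[2]^d$. Then $\|F\|_{L^q}=\|T_t\|_q$, $\|F\|_{L^2}=1$ and $\|F\|_{L^4}^4\le1+4t^2$. H\"older's inequality gives $1\le\|F\|_{L^q}^d\|F\|_{L^4}^2$. Hence
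\[
 \|T_t\|_q\ge(1+4t^2)^{-1/(2d)}\ge1-2t^2/d.
\]

Let $A$ be an approximant of either kind on a cube $J$ of side $m$. The slices $i_1=1$ and $i_1=2$ of $T_t$ have $\ell_q$ norms $2^{-1/q}(1\pm t)/\sqrt{1+t^2}$. If $m=1$, then $A$ vanishes on one of them, so $\|T_t-A\|_q\ge1/4$. If $m\ge2$, then by \eqref{eq:holder} the restriction of $A$ to $\{1\}\times[2]^{d-1}$ has $\ell_q$ norm at most $2^{(d-1)/(2d)}/m\le2^{-1/q}$. Therefore
\[
 \|T_t-A\|_q\ge2^{-1/q}\Bigl(\frac{1+t}{\sqrt{1+t^2}}-1\Bigr)\ge\frac t4.
\]
This proves (i).

For (ii), put $e=\|T_t-A\|_q$. It suffices to consider $e\le t$ with $t$ small. The slice $i_1=1$ of $T_t$ has Frobenius norm $1/2+O(t)$, while that of $A$ has norm $0$ or $1/m$. Since $\|T_t-A\|_F\le e$, this forces $m=2$. Every coefficient of $T_t$ has modulus at least $\rho/2$, so $J=[2]^d$.

The two first-slot slices of $F'=A/\rho$ have equal norms, and thus $\E\sigma_{i_1}|F'|^2=0$. It follows that
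\[
 \frac{2t}{1+t^2}=\E\sigma_{i_1}\bigl(|F|^2-|F'|^2\bigr)
 \le2\|F\|_{L^\infty}\|F-F'\|_{L^1}+\|F-F'\|_{L^\infty}^2
 \le2(1+t)e+2^{d+1}t^2.
\]
Hence $e\ge t-O_d(t^2)$, and (ii) follows from the expansion of $\varepsilon_t$.
\end{proof}

\end{document}
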